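\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Geo}{\mathrm{Geo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Locally testable groups and cut points in asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermiller, Holt and Rees proved that the groups with $1$-locally testable
geodesics are the free abelian groups, and conjectured that a group with
$k$-locally testable geodesics, for any $k$, is virtually a direct product of
free groups. We show that every direct factor of a finite index subgroup of
such a group is either virtually free or has no cut points in its asymptotic
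cones. Hence a hyperbolic group, an acylindrically hyperbolic group or a
nontrivial free product is locally testable exactly when it is virtually free.
We prove the conjecture for polycyclic groups, Coxeter groups, right-angled and
spherical Artin groups, and fundamental groups of compact orientable
$3$-manifolds.

We also show that the conjecture is false in general: there are infinite
$2$-locally testable groups that are simple, and others that have Kazhdan's
property (T).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Geo(G,X)$ for the language of geodesic words of a group $G$ over a
finite symmetric generating set $X$. This language is \emph{$k$-locally
testable} if one can tell whether a word is geodesic from its first $k-1$
letters, its last $k-1$ letters and the set of its subwords of length $k$.
Following Hermiller, Holt and Rees \cite{HHR}, we call $G$ \emph{$k$-locally
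testable} if this holds for some $X$, and \emph{locally testable} if it holds
for some $X$ and $k$.

Gilman, Hermiller, Holt and Rees \cite{GHHR} showed that the geodesics of $G$
can be described, for some $X$, by a finite list of forbidden subwords
precisely when $G$ is virtually free. Local testability is a weaker condition,
as $\Z^2$ shows. The classification theorem of \cite{HHR} treats the case
$k=1$, where the groups that occur are the free abelian ones. For general $k$,
that paper establishes closure under finite direct products and finiteness of
the number of conjugacy classes of torsion elements, and it observes that the
$2$-generator Artin groups are examples. Shortest conjugacy representatives in
locally testable groups were later studied in \cite{CHHR}.

Two problems were left open in \cite{HHR}. The first is the conjecture that
every locally testable group is virtually a direct product of free groups. The
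second is whether the class is closed under free products; the authors expected
not, and ruled out one generating set of $\Z^2*\Z$. We know of no subsequent
progress on either problem, and we settle both here.

Our main result restricts the structure of $k$-locally testable groups for all
$k$. A finitely generated group is \emph{wide} if none of its asymptotic cones
has a cut point \cite{DS}. Infinite hyperbolic groups are not wide, and neither
are groups with more than one end or finitely generated acylindrically
hyperbolic groups \cite{Sisto}. The following is proved in
Section~\ref{sec:main}.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\it
Let $G$ be a locally testable group, and let $A\times B$ be a subgroup of
finite index in $G$. Then $A$ is virtually free or wide.}
\medskip

Taking $B$ to be trivial gives a classification of the locally testable groups
that are not wide.

\medskip
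\noindent{\bf Theorem \ref{thm:class}.} {\it
For a finitely generated group $G$ that is not wide, the following conditions
are equivalent.
\begin{enumerate}
\item $G$ is virtually free.
\item $G$ is $2$-locally testable.
\item $G$ is locally testable.
\end{enumerate}}
\medskip

Thus $\Z^2*\Z$ and the closed surface groups of genus at least $2$ have no
generating set with locally testable geodesics. In Section~\ref{sec:families}
we determine which free products are locally testable, and we verify the
conjecture in several families.

\medskip
\noindent{\bf Theorem \ref{thm:families}.} {\it
Let $G$ be a virtually polycyclic group, a right-angled Artin group, a Coxeter
group, an Artin group of spherical type, or the fundamental group of a compact
orientable $3$-manifold. If $G$ is locally testable, then it is virtually a
direct product of free groups.}
\medskip

In Section~\ref{sec:counter} we show that the wide alternative in
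Theorem~\ref{thm:main} cannot be dropped, even for groups that do not virtually
split as direct products. The conjecture fails as soon as $k=2$.

\medskip
\noindent{\bf Theorem \ref{thm:counter}.} {\it
There is an infinite simple group that is $2$-locally testable, and there is an
infinite group with property {\rm(T)} that is $2$-locally testable. Neither is
virtually a direct product of free groups.}
\medskip

We do not classify the wide locally testable groups, although we show in
Section~\ref{sec:paths} that every locally testable group is finitely
presented. Sections~\ref{sec:paths}--\ref{sec:cones} contain the preparations
for Theorem~\ref{thm:main}. Its proof finds a family of geodesics whose
endpoints can be steered through $A$ by changing only a bounded number of final
edges at each step. The model for this is the pushdown automaton of
\cite{GHHR}, which does the same for all geodesics when they are defined by
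forbidden subwords.

\section{Geodesic paths in locally testable groups}\label{sec:paths}

For words $u,v$ over $X$, put $u\sim_k v$ if they have the same prefix of
length $k-1$, the same suffix of length $k-1$, and the same set of subwords of
length $k$. (A word shorter than $k-1$ serves as its own prefix and suffix.)
Formally, a language is $k$-locally testable if it is a union of
$\sim_k$-classes.

Throughout this section and the next, $\Geo(G,X)$ is $k$-locally testable and
$H$ is a subgroup of finite index in $G$. We let $G$ act on the left of its
Cayley graph, with word metric $d$, and write $|g|=d(1,g)$. Paths are labelled
edge paths parametrized by intervals of integers, and $\gamma[s,t]$ denotes a
subpath of $\gamma$. A \emph{window} is a path of length $k$, and its
\emph{type} is its $H$-orbit. There are finitely many types, and windows of the
same type have the same label. Let $T(\gamma)$ be the set of types of the
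windows in $\gamma$.

\begin{lemma}\label{lem:extend}
Let $\gamma$ be a geodesic of length at least $k$. Any path $\gamma'$ that
contains $\gamma$ and satisfies $T(\gamma')=T(\gamma)$ is geodesic.
\end{lemma}

\begin{proof}
It is enough to add one edge at a time, and by symmetry we may add it at the
end. Let $w$ and $wx$ be the labels of $\gamma$ and $\gamma'$. The word $e$
formed by the last $k$ letters of $wx$ occurs in $w$, say $w=w_1ew_2$. Now
$wxw_2$ begins with $w$ and ends with $ew_2$, and each of its subwords of
length $k$ lies in $wx$ or in this final copy of $ew_2$. So $wxw_2\sim_k w$.
Hence $wxw_2$ is geodesic, and so is its prefix $wx$.
\end{proof}

As a first application, there are no long isometrically embedded cycles. Graphs
with that property are studied in \cite{Hoda}.

\begin{proposition}
Every locally testable group is finitely presented.
\end{proposition}

\begin{proof}
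Take $H=G$, so that types correspond to words of length $k$. Let $r$ be a
cyclic word of length $n$ representing $1$, and suppose that
$h=\lfloor n/2\rfloor\ge |X|^k+k$. Among $|X|^k+1$ consecutive subwords of
length $k$, two are equal. So $r$ has a subword $wx$ of length $h+1$ whose last
$k$ letters also occur as a subword of $w$. The word $wx$ is not geodesic,
since the rest of $r$ has length at most $h$. By Lemma~\ref{lem:extend},
neither is $w$. Replacing $w$ by a shorter word expresses $r$ as a consequence
of two relators of length less than $n$.
\end{proof}

An \emph{axis} of $g\in G$ is a bi-infinite geodesic $\mu$ that $g$ shifts
forward by some number $\tau>0$ of edges. The next lemma is the cyclic
reduction argument of \cite[Theorem 5.1]{HHR}; compare
\cite[Theorem 3.5]{CHHR}.

\begin{lemma}\label{lem:axis}
There is a constant $N$ such that, if $g$ has no axis and $d(p,gp)\ge N$, then
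every geodesic from $p$ to $gp$ contains a vertex $p'$ with
$d(p',gp')<d(p,gp)$. In particular, the elements without an axis lie in
finitely many conjugacy classes.
\end{lemma}

\begin{proof}
By \cite[Lemma 5.2]{HHR}, there is an $N$ such that every word $w$ of length at
least $N$ has a cyclic permutation $\widetilde w$ with
$\widetilde w\sim_k\widetilde w^{\,j}$ for all $j\ge1$. If $w$ labels the given
geodesic, then $\widetilde w$ labels a path from one of its vertices $p'$ to
$gp'$. Were $\widetilde w$ geodesic, all its powers would be geodesic, and $g$
would have an axis. So $d(p',gp')<d(p,gp)$. By repetition, $g$ is conjugate to
an element of length less than $N$.
\end{proof}

Call a set of types \emph{recurrent} if it equals $T(\gamma)$ for a geodesic
$\gamma$ of length greater than $k$ whose first and last windows have the same
type. A \emph{core} is a maximal recurrent set. If $\mu$ is an axis of an
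element of $H$, then $T(\mu)$ is recurrent and so lies in a core.

Fix a core $\Sigma$. A \emph{$\Sigma$-path} is a finite or infinite path
$\gamma$ of length at least $k$ with $T(\gamma)\subseteq\Sigma$. It is
\emph{full} if $T(\gamma)=\Sigma$. If the last window of one $\Sigma$-path is
the first window of another, the two can be glued along it to form a
$\Sigma$-path.

Choose a geodesic that witnesses the recurrence of $\Sigma$. Let $m$ be its
length, and let $h\in H$ carry its first window to its last. Its translates by
the powers of $h$ glue to a bi-infinite $\Sigma$-path $\lambda$, which is
geodesic by Lemma~\ref{lem:extend}. We call the $H$-translates of $\lambda$
\emph{standard lines}. They are periodic under $H$ with period less than $m$,
and all their subpaths of length $m$ are full. Every window with type in
$\Sigma$ lies on a standard line, so a finite $\Sigma$-path can be continued in
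either direction along a standard line.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item Every $\Sigma$-path is geodesic.
\item A geodesic that begins with a $\Sigma$-path and ends with a full
$\Sigma$-path is itself a $\Sigma$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
Continue a finite $\Sigma$-path for $m$ edges along a standard line. The new
part is a full geodesic, so Lemma~\ref{lem:extend} gives (1).

For (2), continue the geodesic along a standard line until its last window has
the type of its first. This introduces no new types, so the result is geodesic.
Its set of types is recurrent and contains $\Sigma$, and therefore equals
$\Sigma$.
\end{proof}

The Busemann function of a geodesic ray $\beta$ is
\[ b_\beta(p)=\lim_{t\to\infty}\bigl(d(p,\beta(t))-t\bigr). \]
The sequence on the right is nonincreasing, with integer values between
$-d(p,\beta(0))$ and $d(p,\beta(0))$. The function $b_\beta$ is $1$-Lipschitz.
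We say that a path \emph{descends} $b_\beta$ if this function drops by $1$
along each of its edges. Such a path is geodesic.

\begin{lemma}\label{lem:key}
Let $\beta$ be a forward ray in a standard line, let $p$ be a vertex, and let
$t\ge m(2d(p,\beta(0))+1)$.
\begin{enumerate}
\item We have $b_\beta(p)=d(p,\beta(t))-t$.
\item Let $\sigma$ be a window with type in $\Sigma$ that ends at $p$ and
descends $b_\beta$. Then $\sigma$ is the first window of a $\Sigma$-path that
contains $\beta[t,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $s\mapsto d(p,\beta(s))-s$ drops at most $2d(p,\beta(0))$ times,
so it is constant on some interval $[s,s+m]\subseteq[0,t]$. A geodesic from $p$
to $\beta(s)$ followed by $\beta[s,s+m]$ is then geodesic, and it contains
every type in $\Sigma$. By Lemma~\ref{lem:extend}, it remains geodesic when
continued along all of $\beta$. This proves (1).

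The ray just constructed descends $b_\beta$, so $\sigma$ followed by this ray
is geodesic. Now (2) follows from Lemma~\ref{lem:core}(2), applied to its long
initial segments.
\end{proof}

The mirror images of Lemmas~\ref{lem:core} and~\ref{lem:key}, with the roles of
beginning and end exchanged, have the same proofs.

\section{Commutators and polycyclic groups}\label{sec:comm}

The lemma in this section controls the cores that contain an axis of a
commutator. It also leads to the polycyclic case of the conjecture.

\begin{lemma}\label{lem:comm}
Let $A\le H$, let $g\in[A,A]$ have an axis $\mu$, and let $\Sigma$ be a core
containing $T(\mu)$. There is no sequence of $\Sigma$-paths $\gamma_n$, with
first window $\mu[0,k]$, lengths $\ell_n\to\infty$ and terminal vertices $q_n$,
such that $d(q_n,aq_n)/\ell_n\to0$ for every $a\in A$.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence. Spell out $g$ as a product of
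commutators, say $g=c_1\cdots c_r$ with $c_i\in A$. Let $F\subseteq A$ be a
finite symmetric set containing $1$, the $c_i$ and the products
$c_1\cdots c_i$.

Continue $\gamma_n$ in both directions along standard lines to obtain a
bi-infinite $\Sigma$-path $\xi$ with $\xi(0)=\mu(0)$, and put
\[ b^{\pm}(x)=\lim_{t\to\infty}\bigl(d(x,\xi(\pm t))-t\bigr). \]
Then $b^\pm(\xi(t))=\mp t$. For $a\in F$, the functions
$x\mapsto b^\pm(a^{-1}x)$ are the Busemann functions of the two ends of $a\xi$.
They differ from $b^\pm$ at a vertex $x$ by at most $d(x,ax)$, which is
$o(\ell_n)$ at both ends of $\gamma_n$. So each of them changes by $\mp1$ along
all but $o(\ell_n)$ edges of $\gamma_n$. Fix $n$ so large that some window
$\sigma$ of $\gamma_n$ contains no exceptional edge for any of these $2|F|$
functions, and let $x$ be a vertex of $\sigma$.

Let $a,a'\in F$. By Lemma~\ref{lem:key}(2) and its mirror image, there is a
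bi-infinite $\Sigma$-path through $\sigma$ that agrees with $a\xi$ in the far
past and with $a'\xi$ in the far future. It is geodesic. Thus, if we define
\[ \chi(c)=\lim_{t\to\infty}\bigl(d(\xi(-t),c\,\xi(t))-2t\bigr)
   \in\Z\cup\{-\infty\} \qquad(c\in A), \]
then $\chi(a^{-1}a')=b^-(a^{-1}x)+b^+(a'^{-1}x)$. Since $b^-(x)+b^+(x)=0$, it
follows that $\chi$ is finite on $F$ and that $\chi(aa')=\chi(a)+\chi(a')$ for
all $a,a'\in F$. Hence $\chi(g)=\sum_i\chi(c_i)=0$.

On the other hand, let $g$ shift $\mu$ by $\tau>0$. The paths $\xi(-\infty,k]$,
$\mu[0,\tau+k]$ and $g\xi[0,\infty)$ glue to a $\Sigma$-path, which is
geodesic. So $\chi(g)=\tau$, a contradiction.
\end{proof}

Part (1) of the next result has a well-known analogue for CAT(0) groups
\cite[II.6.12]{BH}. Part (2) uses translation numbers in the manner of Gersten
and Short \cite{GS}.

\begin{proposition}\label{prop:poly}
Let $G$ be locally testable.
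\begin{enumerate}
\item If $H$ has finite index in $G$, then every central element of $H$ of
infinite order has infinite order in $H/[H,H]$.
\item If $G$ is virtually polycyclic, then it is virtually abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $z\in[H,H]$ is central in $H$ and has infinite order. The
powers of $z$ have finite conjugacy classes in $G$. By Lemma~\ref{lem:axis},
one of them, $g$ say, has an axis $\mu$, which it shifts by some $\tau$. For
$a\in H$, the distance $d(g^n\mu(0),ag^n\mu(0))$ is independent of $n$. So the
paths $\mu[0,n\tau]$ contradict Lemma~\ref{lem:comm} with $A=H$.

(2) By theorems of Hirsch and Mal'cev, $G$ has a torsion-free normal subgroup
$H$ of finite index with $[H,H]$ nilpotent. First Betti numbers of subgroups
are bounded by the Hirsch length. Shrinking $H$, we may therefore assume that
its first Betti number is maximal among finite index subgroups of $G$. Suppose
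that $[H,H]\ne1$. Its center $Z$ is then a nontrivial free abelian group of
finite rank, normal in $G$.

Put $\|g\|=\lim |g^n|/n$. For $1\ne g\in Z$, the positive powers of $g$ lie in
distinct orbits of $\mathrm{Aut}(Z)$, so all but finitely many of them have
axes. Thus $n\|g\|$ is a positive integer for all large $n$, and so $\|g\|$ is
a positive integer. The extension of $\|\cdot\|$ to a seminorm on $Z\otimes\R$
is therefore a norm, by Minkowski's convex body theorem.

This norm is invariant under conjugation, so the centralizer $H_0$ of $Z$ in
$H$ has finite index. As $H_0$ and $H$ have the same first Betti number, and
$Z\le[H,H]$, the image of $Z$ in $H_0/[H_0,H_0]$ is finite. This
contradicts~(1).
\end{proof}

\section{Asymptotic cones with cut points}\label{sec:cones}

Local testability plays no part in this section. Let $A$ be a finitely
generated group with word metric $d_A$ that is neither wide nor virtually
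cyclic. Fix a nonprincipal ultrafilter $\omega$ and positive integers
$R_n\to\infty$ for which the asymptotic cone $\C$ of $A$ has a cut point.

Points of $\C$ are represented by sequences $(a_n)$ in $A$ with
$d_A(1,a_n)=O(R_n)$, and the metric is $d_\C=\lim_\omega d_A/R_n$. These
sequences form a group $A^\omega$ that acts transitively on the geodesic space
$\C$. So the point $o$ represented by the identity is a cut point. A
\emph{direction} is a component $U$ of $\C\setminus\{o\}$. It is open, its
closure is $\overline U=U\cup\{o\}$, and its complement is connected. The
phrase ``almost all $n$'' refers to $\omega$.

We need two published results. Dru\c{t}u and Sapir \cite[Section 6]{DS} proved
that a finitely generated group satisfying a law is virtually cyclic or wide.
Breuillard, Green and Tao \cite[Corollary 11.2]{BGT} proved that for each $Q$
there is an $r_0$ such that a group whose growth function $v$ satisfies
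$v(2r)\le Qv(r)$ for some $r\ge r_0$ is virtually nilpotent. The two lemmas
below are in the spirit of the construction of free subgroups of $A^\omega$ in
\cite{DS}.

\begin{lemma}\label{lem:turn}
Let $U$ be a direction, let $y\ne z$ be points of $\C$, and let $r>0$. There is
an $a\in A^\omega$ with $d_\C(ao,y)<r$ and $z\notin a\overline U$.
\end{lemma}

\begin{proof}
We may assume that $y=o$ and $r\le d_\C(o,z)$. If the lemma fails, then
$z\in aU$ whenever $d_\C(o,ao)<r$. Choose $c\in A^\omega$ with
$co\notin\overline U$ and $\delta=d_\C(o,co)<r/2$, and put $w=c^{-1}o$.

Let $a$ satisfy $d_\C(o,ao)\le\delta/2$. The boundary point $aw$ of $ac^{-1}U$
is at distance less than $r$ from $o$, so $z\in ac^{-1}U$. However
$ao\notin ac^{-1}\overline U$. A geodesic from $ao$ to $o$ is too short to meet
$aw$, so $o\notin ac^{-1}\overline U$ as well. Thus $aw$ lies on every path
from $o$ to $z$.

Fix one such path and cover it by finitely many, say $Q$, open balls of radius
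$\delta/4$. Represent their centers by sequences $(x^i_n)$, and $w$ by $(w_n)$.
For almost all $n$, the set $\{aw_n: d_A(1,a)\le\delta R_n/2\}$ is covered by
the balls of radius $\delta R_n/4$ about the $x^i_n$, since a sequence of
exceptions would contradict the previous paragraph. Hence
$v(\delta R_n/2)\le Qv(\delta R_n/4)$ for almost all $n$. So $A$ is virtually
nilpotent and satisfies a law, contrary to the theorem of Dru\c{t}u and Sapir.
\end{proof}

\begin{lemma}\label{lem:hyp}
There is a commutator $g$ in $A^\omega$ such that $go\ne o$ and, for each
$x\in\C$, every path from $x$ to $gx$ meets $\{g^jo:j\in\Z\}$.
\end{lemma}

\begin{proof}
For directions $U,W$ and $c\in A^\omega$, we have
\begin{equation}\label{eq:flip}
 co\in U \text{ and } c^{-1}o\in W \quad\Longrightarrow\quad
 c(\C\setminus W)\subseteq U,
\end{equation}
because $c(\C\setminus W)$ is connected, contains $co$ and avoids $o$.

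Given $U$, choose $c$ with $co\in U$, and let $W$ be the direction containing
$c^{-1}o$. Apply Lemma~\ref{lem:turn} to $W$, with $y=co$, $z=o$ and $r$ small.
It gives an element $e$ such that $eo\in U$ and $e^{-1}o$ lies in a direction
other than $W$. By \eqref{eq:flip}, the element $a=ce^{-1}$ has
$a^{\pm1}o\in U$, and hence $a^{\pm1}(\C\setminus U)\subseteq U$. In the same
way, for a direction $V\ne U$, there is an element $b$ with
$b^{\pm1}(\C\setminus V)\subseteq V$. Then $g=aba^{-1}b^{-1}$ maps
$\C\setminus V$ into $U$, and so $g\overline U\subseteq U$.

The sets $g^jU$ are therefore nested, with boundary points $g^jo$. For $j>0$, a
path from $o$ to a point of $g^jU$ visits $go,\dots,g^jo$ in turn. A path from
$o$ to a point outside $g^{-j}U$ visits $g^{-1}o,\dots,g^{-j}o$ in turn. Either
path has length at least $j\,d_\C(o,go)$. It follows that each $x$ lies in
$g^{j-1}U\setminus g^jU$ for some $j\in\Z$. Then $gx\in g^jU$, so every path
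from $x$ to $gx$ contains $g^jo$.
\end{proof}

\section{Direct factors of locally testable groups}\label{sec:main}

We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a locally testable group, and let $A\times B$ be a subgroup of
finite index in $G$. Then $A$ is virtually free or wide.
\end{theorem}

We may assume that $A$ is neither wide nor virtually cyclic. We use the
notation of Section~\ref{sec:paths} with $H=A\times B$, and that of
Section~\ref{sec:cones} for $A$.

Choose representatives for the right cosets of $H$ in $G$, including $1$.
Define $\pi\colon G\to A$ by $\pi(abt)=a$, for $a\in A$, $b\in B$ and $t$ a
representative. We call $\pi p$ the \emph{projection} of $p$. Translating a
vertex by $ab\in H$ translates its projection by $a$. There is a positive
integer $K$ such that, for all $p,q\in G$ and $a\in A$,
\begin{equation}\label{eq:K}
 d_A(\pi p,\pi q)\le Kd(p,q),\qquad d(p,ap)\le Kd_A(\pi p,a\,\pi p).
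\end{equation}
The second inequality holds because $p^{-1}ap=t^{-1}(\pi p)^{-1}a(\pi p)t$,
where $t$ represents the coset of $p$. By the first, if paths of length
$O(R_n)$ have projections that start within $O(R_n)$ of $1$, then these
projections converge to a continuous path in $\C$.

The proof takes four lemmas.

\begin{lemma}\label{lem:commaxis}
Some commutator in $A$ has an axis in the Cayley graph of $G$.
\end{lemma}

\begin{proof}
Suppose not. Let $g=(g_n)$ be as in Lemma~\ref{lem:hyp}, with each $g_n$ a
commutator, and put $\delta=d_\C(o,go)>0$. Let $Z_n$ be the set of vertices $p$
with $d_A(1,\pi p)\le\delta R_n/3$, and choose $p_n\in Z_n$ minimizing
$D_n=d(p_n,g_np_n)$. Since $1\in Z_n$, we have $D_n=O(R_n)$. By \eqref{eq:K},
we have $KD_n\ge\delta R_n/4$ for almost all $n$. For almost all $n$,
Lemma~\ref{lem:axis} then gives a vertex $p_n'$ within $D_n$ of $p_n$ such that
$d(p_n',g_np_n')<D_n$.

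Choose geodesics from $p_n'$ to $g_np_n'$. Their projections converge to a path
from some $x\in\C$ to $gx$, and this path contains a point $g^jo$. So, for
almost all $n$, the $n$th geodesic has a vertex $v_n$ with
$g_n^{-j}v_n\in Z_n$. But $g_n$ moves $v_n$, and hence $g_n^{-j}v_n$, by at
most $d(p_n',g_np_n')<D_n$. This contradicts the choice of $p_n$.
\end{proof}

Fix an axis $\mu$ of a commutator in $A$, and a core $\Sigma$ containing
$T(\mu)$. Let $\lambda$ and $m$ be as in Section~\ref{sec:paths}.

\begin{lemma}\label{lem:qg}
There are $\kappa>0$ and $\ell_0$ such that the endpoints $p,q$ of any
$\Sigma$-path of length $\ell\ge\ell_0$ satisfy
$d_A(\pi p,\pi q)\ge\kappa\ell$.
\end{lemma}

\begin{proof}
Otherwise there are $\Sigma$-paths of lengths $\ell_n\to\infty$ whose endpoints
have projections $o(\ell_n)$ apart. We can get from $\mu[0,k]$ to a window of
any type in $\Sigma$ by following a standard line for at most $m$ edges. So,
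after translating our paths by elements of $H$ and adding at most $m$ initial
edges, we may assume that they begin with $\mu[0,k]$. Their terminal vertices
$q_n$ then satisfy $d_A(1,\pi q_n)=o(\ell_n)$. By \eqref{eq:K},
$d(q_n,aq_n)=o(\ell_n)$ for each $a\in A$. This contradicts
Lemma~\ref{lem:comm}.
\end{proof}

The central step is to steer a $\Sigma$-path towards a nearby target.

\begin{lemma}\label{lem:steer}
There are integers $R\ge2$ and $M>k$ with the following property. Let $\gamma$
be a $\Sigma$-path of length $M$ whose terminal vertex projects to within $R$
of $y\in A$. Then there is a $\Sigma$-path with the same first window as
$\gamma$ whose terminal vertex projects to within $R-1$ of $y$.
\end{lemma}

\begin{proof}
Choose an integer $L\ge5Kk$ with $\kappa L\ge2$. We show that $R=R_n$ and
$M=LR_n$ work for some $n$. Suppose instead that for all large $n$ there is a
counterexample $(\gamma_n,y_n)$, where $\gamma_n$ runs from $p_n$ to $q_n$. All
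estimates below hold for almost all $n$.

After translating by elements of $H$, we may assume that the last window of
$\gamma_n$ lies on $\lambda$ and that $q_n$ lies on $\lambda[-m,0]$. Continuing
$\gamma_n$ along $\lambda$ gives a $\Sigma$-path, so
\begin{equation}\label{eq:far}
 d(p_n,\lambda(t))\ge LR_n+t\qquad(t\ge0).
\end{equation}
Let $y,z\in\C$ be the limits of $y_n$ and $\pi p_n$. Then $d_\C(o,y)\le1$,
while $d_\C(o,z)\ge\kappa L\ge2$ by Lemma~\ref{lem:qg}. For $t\ge0$, let
$\rho(t)$ be the limit of $\pi\lambda(\lfloor tR_n\rfloor)$. This is a
continuous ray from $o$ with $d_\C(o,\rho(t))\ge\kappa t$, so $\rho(0,\infty)$
lies in a single direction $U$. By Lemma~\ref{lem:turn}, there is an
$a=(a_n)\in A^\omega$ with
\[ d_\C(ao,y)<\tfrac12,\qquad z\notin a\overline U. \]
In particular, $d_\C(o,ao)<3/2$.

Let $\beta_n=a_n\lambda[0,\infty)$, with Busemann function $b_n$. By
\eqref{eq:K},
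\begin{equation}\label{eq:upper}
 b_n(q_n)\le d(q_n,\beta_n(0))\le m+d(\lambda(0),a_n\lambda(0))\le2KR_n.
\end{equation}
Put $\theta=m(2L+4K+1)$ and $t_n=\theta R_n$. Then Lemma~\ref{lem:key} applies
to $\beta_n$ and to every vertex of $\gamma_n$, with $t=t_n$. Every path from
$z$ to $a\rho(\theta)$ passes through $ao$, and this gives the following.
\begin{quote}
$(*)$ Any sequence of geodesics from $p_n$ to $\beta_n(t_n)$ contains vertices
$v_n$ whose projections converge to $ao$.
\end{quote}
Choose such geodesics and vertices. By \eqref{eq:K}, we have
$d(v_n,a_n^{-1}v_n)\le2KR_n$. Since
$d(a_n^{-1}v_n,\lambda(t_n))=d(v_n,\beta_n(t_n))$, it follows that
\[ d(p_n,\lambda(t_n))\le d(p_n,\beta_n(t_n))+2KR_n. \]
Together with \eqref{eq:far} and Lemma~\ref{lem:key}(1), this gives
$b_n(p_n)\ge(L-2K)R_n$. Comparing with \eqref{eq:upper}, we see that at most
$4KR_n$ edges of $\gamma_n$ fail to descend $b_n$. But $\gamma_n$ contains
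$5KR_n$ windows with no edges in common, so one of its windows $\sigma_n$
descends $b_n$.

By Lemma~\ref{lem:key}(2), there is a $\Sigma$-path from $p_n$ to
$\beta_n(t_n)$ that agrees with $\gamma_n$ up to the end of $\sigma_n$. It is
geodesic, so by $(*)$ it contains a vertex $v_n'$ such that $\pi v_n'$
converges to $ao$. Then $d_A(\pi v_n',y_n)\le R_n/2$. Moreover $v_n'$ comes
after the first window, because $z\ne ao$. Stopping the path at $v_n'$ shows
that $(\gamma_n,y_n)$ is not a counterexample.
\end{proof}

Suppose that a $\Sigma$-path of length at least $M$ ends at a vertex projecting
to within $R$ of $y$, and let $y'$ be adjacent to $y$ in the Cayley graph of
$A$. By Lemma~\ref{lem:steer}, we can replace its last $M$ edges to obtain a
$\Sigma$-path ending at a vertex that projects to within $R$ of $y'$. We call
this a \emph{move}.

\begin{lemma}\label{lem:neck}
There is a constant $\Delta\ge R$ with the following property. Let $\gamma$ be
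a $\Sigma$-path from $p$ to $q$, and let $P$ be a path in the Cayley graph of
$A$ that starts within $R$ of $\pi q$ and ends at $\pi p$. Then every vertex of
$\gamma$ projects to within $\Delta$ of $P$.
\end{lemma}

\begin{proof}
Choose $s_0\ge\max(\ell_0,k)$ with $\kappa s_0>R$, and put
$\Delta=R+K\max(s_0,M)$. Let $p=\gamma(0)$, and suppose that $\pi\gamma(s)$ is
farther than $\Delta$ from $P$. As $\pi p$ lies on $P$, we have $s>s_0$.

We claim that for each vertex $y$ of $P$ there is a $\Sigma$-path that begins
with $\gamma[0,s]$ and ends at a vertex projecting to within $R$ of $y$. For
the first vertex, take $\gamma$. Any such path has more than $M$ edges after
$\gamma(s)$, because $\Delta\ge R+KM$. So a move preserves $\gamma[0,s]$ and
yields a path for the next vertex. This proves the claim. For $y=\pi p$, the
claim contradicts Lemma~\ref{lem:qg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
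Put $u_s=\pi\lambda(-s)$. Let $x\in A$. Starting from $\lambda(-\infty,0]$ and
making moves along a path from $\pi\lambda(0)$ to $x$, we see that for all
large $s$ there is a $\Sigma$-path from $\lambda(-s)$ to a vertex projecting to
within $R$ of $x$. Along a subsequence, the functions
$d_A(u_s,\cdot)-d_A(u_s,1)$ converge pointwise to a $1$-Lipschitz function
$f\colon A\to\Z$. Write $x\approx y$ if $f(x)=f(y)$ and there is a path from
$x$ to $y$ on which $f\ge f(x)$. This is an equivalence relation, and we now
bound the diameters of its classes.

Let $P$ be a path witnessing $x\approx y$. For large $s$ in the subsequence,
$x$ and $y$ have the same distance $D$ from $u_s$, no vertex of $P$ is closer
to $u_s$, and $D>\Delta$. Take a $\Sigma$-path from $\lambda(-s)$ to a vertex
projecting to within $R$ of $x$. Its projection moves in steps of size at most
$K$, so it contains a point $w$ with
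\[ D-\Delta-K\le d_A(u_s,w)<D-\Delta. \]
Apply Lemma~\ref{lem:neck} to $P$ followed by a geodesic from $y$ to $u_s$. The
point $w$ is farther than $\Delta$ from $P$, so it is within $\Delta$ of a
vertex of this geodesic. That vertex is within $2\Delta+K$ of $y$, and so
$d_A(w,y)\le3\Delta+K$. The same argument with $y=x$ and $P$ trivial gives
$d_A(w,x)\le3\Delta+K$. Hence $d_A(x,y)\le6\Delta+2K$.

Collapse each class to a vertex, and discard loops and repeated edges. As the
classes have bounded diameter, the resulting graph is quasi-isometric to $A$.
The values of $f$ on adjacent classes differ by $1$. By the definition of
$\approx$, each class has at most one neighbour with a smaller value of $f$. So
the graph has no circuit, as one sees by considering a vertex of a circuit at
which $f$ is largest. Thus $A$ is quasi-isometric to a tree, and is therefore
virtually free \cite[Chapter 7]{GH}.
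\end{proof}

\section{Free products and other families}\label{sec:families}

Our first application is the classification stated in the introduction.

\begin{theorem}\label{thm:class}
For a finitely generated group $G$ that is not wide, the following conditions
are equivalent.
\begin{enumerate}
\item $G$ is virtually free.
\item $G$ is $2$-locally testable.
\item $G$ is locally testable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:main}. The
remaining implication is known. A finitely generated virtually free group is
the universal group of a finite pregroup $P$ \cite{Rimlinger}. By Stallings'
normal form theorem, the geodesics over $P\setminus\{1\}$ are the words in
which no two consecutive letters have a product defined in $P$; see \cite{DDM}.
This language is $2$-locally testable.
\end{proof}

\begin{corollary}
A free product of two nontrivial finitely generated groups is locally testable
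if and only if both factors are virtually free. In particular, the class of
locally testable groups is not closed under free products.
\end{corollary}

\begin{proof}
The free product has more than one end, so it is not wide. It is virtually free
exactly when both factors are. For the last assertion, take $\Z^2*\Z$.
\end{proof}

\begin{theorem}\label{thm:families}
Let $G$ be a virtually polycyclic group, a right-angled Artin group, a Coxeter
group, an Artin group of spherical type, or the fundamental group of a compact
orientable $3$-manifold. If $G$ is locally testable, then it is virtually a
direct product of free groups.
\end{theorem}

\begin{proof}
The polycyclic case is Proposition~\ref{prop:poly}(2). By
Theorem~\ref{thm:main}, it is otherwise enough to show that $G$ is virtually a
direct product of groups that are finite or not wide. Note that $\Z$ is not
wide.

A right-angled Artin group is a direct product of irreducible ones, each of
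which is cyclic or acylindrically hyperbolic \cite[Corollary 2.13]{MO}.

An irreducible Coxeter group is finite, or is affine and hence virtually free
abelian, or contains a rank one isometry of its Davis complex \cite{CF}. In the
last case it has a Morse element, and so is not wide \cite{DMS}.

An irreducible Artin group $J$ of spherical type is cyclic, or has infinite
cyclic center $Z$ with $J/Z$ acylindrically hyperbolic \cite{CW}. In the second
case, the homomorphism $J\to\Z$ that sends each standard generator to $1$ is
injective on $Z$. If $Y$ is its kernel, then $Z\times Y$ has finite index in
$J$. Since $Y$ embeds with finite index in $J/Z$, it is not wide.

The fundamental group $G$ of a compact orientable $3$-manifold is
acylindrically hyperbolic, or is virtually polycyclic, or has an infinite
cyclic normal subgroup $Z$ with $G/Z$ acylindrically hyperbolic
\cite[Theorem 2.8]{MO}. In the last case, the centralizer of $Z$ has index at
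most $2$. By Proposition~\ref{prop:poly}(1), it has a homomorphism to $\Z$ that
is injective on $Z$, and we finish as in the previous paragraph.
\end{proof}

\begin{corollary}
A right-angled Artin group is locally testable if and only if it is a direct
product of free groups. The braid group on $n$ strands is locally testable if
and only if $n\le3$.
\end{corollary}

\begin{proof}
Direct products of finitely generated free groups and the braid groups with
$n\le3$ are locally testable by \cite{HHR}. The irreducible factors of a
locally testable right-angled Artin group are torsion-free and virtually free,
and hence free. By the proof above, a locally testable braid group is virtually
the direct product of $\Z$ and a free group. This is impossible for $n\ge4$,
when two commuting standard generators and the center generate $\Z^3$.
\end{proof}

\section{Counterexamples to the conjecture}\label{sec:counter}

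It remains to construct the counterexamples.

\begin{theorem}\label{thm:counter}
There is an infinite simple group that is $2$-locally testable, and there is an
infinite group with property {\rm(T)} that is $2$-locally testable. Neither is
virtually a direct product of free groups.
\end{theorem}

Both groups are known, and our task is to choose their generators. The
following criterion abstracts the generating set used for direct products in
\cite[Theorem 4.2]{HHR}.

\begin{lemma}\label{lem:max}
Let $X$ be a finite symmetric generating set of $G$ with $1\notin X$. Suppose
that $\delta_1,\delta_2\colon G\to\Z$ satisfy the following.
\begin{enumerate}
\item $|g|=\max(\delta_1(g),\delta_2(g))$ for all $g\in G$.
\item For $i=1,2$, $n\ge2$ and $x_1,\dots,x_n\in X$, we have
$\delta_i(x_1\cdots x_n)=n$ if and only if $\delta_i(x_jx_{j+1})=2$ for all
$j<n$.
\end{enumerate}
Then $\Geo(G,X)$ is $2$-locally testable.
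\end{lemma}

\begin{proof}
A word is geodesic exactly when there is an $i$ such that $\delta_i$ takes the
value $2$ on all its subwords of length $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Refining the construction of Burger and Mozes \cite{BM}, Rattaggi
\cite{Rattaggi} found a subgroup of $\mathrm{Aut}(T_1)\times\mathrm{Aut}(T_2)$,
for regular trees $T_1,T_2$ of valencies $12$ and $8$, with the following
properties. It acts freely and transitively on the vertices of $T_1\times T_2$,
and its subgroup $G$ of index $4$ that preserves the bipartitions of both trees
is simple. Fix vertices $o_i\in T_i$. Then $G$ acts freely and transitively on
the pairs $(v_1,v_2)$ in which each $v_i$ is at even distance from $o_i$. Put
\[ \delta_i(g)=\tfrac12 d_{T_i}(o_i,go_i),\qquad
   X=\{g\in G\setminus\{1\}:\delta_1(g)\le1,\ \delta_2(g)\le1\}. \]
A generator allows us to move by $0$ or $2$ edges in each tree independently,
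which gives condition (1) of Lemma~\ref{lem:max}. Condition (2) holds because a
path in a tree is geodesic exactly when it does not backtrack.

For the second example, let $F=\mathbb F_q((t))$ and $O=\mathbb F_q[[t]]$.
Cartwright and Steger \cite{CS} constructed a subgroup of $\mathrm{PGL}_3(F)$
that acts freely and transitively on the homothety classes of $O$-lattices in
$F^3$. Let $G$ be its subgroup of index $3$ whose elements are represented by
matrices with determinant in $O^\times$. Then $G$ acts freely and transitively
on the lattices having the same covolume as $\Lambda_0=O^3$. It is a cocompact
lattice in $\mathrm{PGL}_3(F)$, so it is infinite and has property (T)
\cite[Chapter 1]{BHV}.

For $g\in G$, there is a basis $e_1,e_2,e_3$ of $\Lambda_0$ such that
$g\Lambda_0$ has basis $t^{n_1}e_1,t^{n_2}e_2,t^{n_3}e_3$, where
$n_1\ge n_2\ge n_3$ and $n_1+n_2+n_3=0$. Let $X$ be the finite symmetric set of
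those $g$ for which $(n_1,n_2,n_3)=(1,0,-1)$. Put
\[ \delta_1(g)=\min\{n:t^ng\Lambda_0\subseteq\Lambda_0\}=-n_3,\qquad
   \delta_2(g)=\delta_1(g^{-1})=n_1. \]
Both functions are subadditive and equal to $1$ on $X$. Moreover
$(n_1,n_2,n_3)$ is a sum of $\max(n_1,-n_3)$ permutations of $(1,0,-1)$. So $X$
generates $G$ and condition (1) holds.

Given $x_1,\dots,x_n\in X$, put $\Lambda_j=x_1\cdots x_j\Lambda_0$.
Multiplication by $t$ induces $\mathbb F_q$-linear maps
\[ \phi_j\colon\Lambda_j/t\Lambda_j\longrightarrow\Lambda_{j-1}/t\Lambda_{j-1}, \]
each of rank one by the definition of $X$. For $i<j$, we have
$\delta_1(x_{i+1}\cdots x_j)=j-i$ exactly when
$t^{j-i}\Lambda_j\not\subseteq t\Lambda_i$, that is, when
$\phi_{i+1}\cdots\phi_j\ne0$. A composite of maps of rank one is nonzero if and
only if the composite of each consecutive pair is nonzero. This proves
condition (2) for $\delta_1$, and inverting the word proves it for $\delta_2$.

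Finally, an infinite group that is virtually a direct product of free groups
has a finite index subgroup that maps onto $\Z$. Neither a simple group nor a
group with property (T) has such a subgroup.
\end{proof}

The second example also excludes the obvious repair of the conjecture, in which
cocompact lattices in products of trees are allowed, since every finite index
subgroup of a group with property (T) has bounded orbits on any tree. Both
examples act properly and cocompactly on Euclidean buildings. We do not know
whether every locally testable group is quasi-isometric to a Euclidean
building, where products of trees and lines count as buildings.

\end{document}
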